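\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\Dsg}{\mathbf D_{\mathrm{sg}}}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ku}{Ku}
\newcommand{\oMF}{\overline{\MF}}
\newcommand{\HH}{\mathrm H}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
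\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\title[Singular equivalences beyond Kn\"orrer periodicity]{Singular equivalences of hypersurfaces\\ beyond Kn\"orrer periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An isolated complex hypersurface singularity is determined, up to Kn\"orrer periodicity, by its dg singularity category. We show that the corresponding statement for arbitrary hypersurfaces over an algebraically closed field is false. In characteristic $2$, the generic symmetric $3\times 3$ determinant and the cubic $x_1y_1^2+x_2y_2^2+x_3y_3^2$ define non-isomorphic normal $5$-folds with quasi-equivalent $2$-periodic dg categories of matrix factorisations. More generally, one category can be shared by a family of normal cubic cones with arbitrarily many moduli. The associated projective cubics have equivalent Kuznetsov components, compatibly with the degree shift.

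Finally, we show that in characteristic $2$ the dg singularity category of a hypersurface does not determine the parity of its dimension.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Overview}
The \emph{singularity category} $\Dsg(R)$ of a noetherian ring $R$ is the quotient of its bounded derived category by the perfect complexes \cite{Buchweitz,Orlov04}. We always regard it as a dg category. When $R=P/(f)$ is a hypersurface in a power series ring $P$ over a field $k$, it is modelled by Eisenbud's category $\MF(P,f)$ of \emph{matrix factorisations} \cite{Eisenbud}, which is $2$-periodic.

One operation changes $R$ without changing this category. By \emph{Kn\"orrer periodicity} \cite{Knorrer} (see \cite{Solberg} for arbitrary characteristic), one has
\begin{equation}\label{eq:knorrer}
\MF(P,f)\simeq \MF(P\ps{v,w},f+vw).
\end{equation}
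We call two hypersurfaces \emph{Kn\"orrer equivalent} if they are related by a chain of $k$-algebra isomorphisms and of moves $f\leftrightarrow f+vw$.

Several theorems say that nothing else is lost in passing from $R$ to $\Dsg(R)$. Hua and Keller \cite[Theorem 5.9]{HuaKeller} proved that an isolated complex hypersurface singularity is determined by its dimension and its dg singularity category. Answering a question of Keller and Shinder, Kalck \cite[Theorem 1.4]{Kalck} showed that the category also determines the parity of the dimension, and hence the Kn\"orrer equivalence class. In positive characteristic, Takashima \cite[Theorem 3.5]{Takashima} proved that simple singularities of a given dimension are distinguished by their singularity categories.

\subsection{Motivation}
All these results concern isolated singularities. The argument of Hua and Keller extracts the Tjurina algebra from Hochschild cohomology and then applies the Mather--Yau theorem \cite{MatherYau}, which fails for non-isolated singularities \cite{GaffneyHauser}. This leaves the following question.

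\begin{question*}
Let $R$ and $R'$ be complete hypersurface singularities, not necessarily isolated, over an algebraically closed field $k$. If $\Dsg(R)$ and $\Dsg(R')$ are quasi-equivalent over $k$, are $R$ and $R'$ Kn\"orrer equivalent?
\end{question*}

There is evidence for a positive answer. The category determines the singular locus as a topological space \cite{Matsui}. In characteristic $0$, Efimov \cite[Theorem 1.2]{Efimov} recovered any polynomial of order at least $3$, up to a formal change of variables, from the $2$-periodic endomorphism dg algebra of the residue field together with a marking of its cohomology. Smith \cite{Smith} obtained a related classification over any ground ring, for $A_\infty$-algebras equipped with a suitable filtration. Moreover, in Kalck's list of the known singular equivalences between commutative complete local $\BC$-algebras \cite[Section 1]{Kalck}, the only non-trivial ones involving a Gorenstein ring come from \eqref{eq:knorrer}.

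We show that the answer is nevertheless negative. Our counterexamples live in characteristic $2$, and the construction uses this in an essential way (see Section \ref{subsec:remarks}). We make no claim about the other characteristics.

\subsection{Main results}
From now on $k$ is algebraically closed of characteristic $2$.

\subsubsection{The symmetric determinant}
In $P=k\ps{x_1,x_2,x_3,y_1,y_2,y_3}$, consider the cubics
\[
f_0=x_1y_1^2+x_2y_2^2+x_3y_3^2,\qquad
f_1=\det\begin{pmatrix}x_1&y_3&y_2\\ y_3&x_2&y_1\\ y_2&y_1&x_3\end{pmatrix}=f_0+x_1x_2x_3,
\]
and set $R_i=P/(f_i)$.

\begin{thm}\label{thmA}
There is a quasi-equivalence of $\BZ/2$-graded dg categories
\[
\MF(P,f_0)\simeq\MF(P,f_1),
\]
and hence $\Dsg(R_0)\simeq\Dsg(R_1)$. The rings $R_0$ and $R_1$ are normal of dimension $5$, and they are not Kn\"orrer equivalent. The same statements hold for the pair $f_0+x_1^4$, $f_1+x_1^4$, whose singular loci have dimension $2$.
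\end{thm}

The two rings differ in basic ways: only $R_1$ is $F$-pure, and only $R_0$ has a regular reduced singular locus (Remark \ref{rem:differences}). So neither property is determined by the dimension and the dg singularity category.

\subsubsection{Families of cubic cones}
The ambiguity is not finite. Fix $r\geq 3$, and let $U$ be the vector space with basis $x_1,\dots,x_r$. To a trivector $\tau=\sum_{i<j<l}\tau_{ijl}\,x_i\wedge x_j\wedge x_l\in\Lambda^3U$ we attach the cubic form
\begin{equation}\label{eq:ftau}
f_\tau=\sum_{i=1}^r x_iy_i^2+\sum_{i<j<l}\tau_{ijl}\,x_ix_jx_l .
\end{equation}
It defines a singularity $R_\tau=k\ps{x,y}/(f_\tau)$ and a singular projective cubic $X_\tau\subset\BP^{2r-1}$. By a theorem of Orlov \cite{Orlov09}, the graded matrix factorisations of $f_\tau$ form a semiorthogonal component $\Ku(X_\tau)$ of $\mathbf D^b(X_\tau)$, called the \emph{Kuznetsov component}. It carries an autoequivalence $(1)$ given by shifting the grading. For smooth complex cubic $4$-folds, the analogous pair determines the cubic, by work of Huybrechts and Rennemo \cite{HR}.

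\begin{thm}\label{thmB}
Fix $r\geq 3$ and $\tau,\tau'\in\Lambda^3U$.
\begin{enumerate}
\item There is a quasi-equivalence $\MF(k\ps{x,y},f_\tau)\simeq\MF(k\ps{x,y},f_{\tau'})$.
\item There is an equivalence $\Ku(X_\tau)\simeq\Ku(X_{\tau'})$ commuting with $(1)$.
\item The hypersurfaces $R_\tau$ and $R_{\tau'}$ are normal. They are Kn\"orrer equivalent if and only if $X_\tau$ and $X_{\tau'}$ are projectively equivalent, if and only if $\tau'\in\GL(U)\cdot\tau$.
\end{enumerate}
\end{thm}

The hypersurfaces $R_\tau$ thus depend on at least $\binom r3-r^2$ moduli, a positive number for $r\geq 9$, while their singularity category stays constant. For isolated complex hypersurfaces no such family can exist \cite[Remark 1.5]{Kalck}.

\subsubsection{The parity of the dimension}
Our last result concerns the analogue of the question of Keller and Shinder. For $0\leq j\leq m$, set
\[
W_{m,j}=k\ps{x_1,\dots,x_m,y_1,\dots,y_j,z}\big/\bigl(z^2+x_1y_1^2+\cdots+x_jy_j^2\bigr).
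\]
This is a hypersurface of dimension $m+j$.

\begin{thm}\label{thmC}
Fix $m\geq 1$. The hypersurfaces $W_{m,0},\dots,W_{m,m}$ have quasi-equivalent categories of matrix factorisations, and no two of them are Kn\"orrer equivalent. In particular,
\[
\Dsg\bigl(k\ps{x,y,z}/(z^2+xy^2)\bigr)\simeq\Dsg\bigl(k\ps{x,z}/(z^2)\bigr).
\]
\end{thm}

\noindent\textbf{Conventions.}
\emph{Since $2=0$, no signs appear, and $[a,b]=ab+ba$ for operators of any parity. A hypersurface singularity is a ring $P/(f)$, where $(P,\fm)$ is a power series ring over $k$ in finitely many variables and $0\neq f\in\fm^2$. A quasi-equivalence is a chain of $k$-linear dg functors each of which is a quasi-equivalence; between categories of matrix factorisations it is understood to be $\BZ/2$-graded. Given commuting elements $t_1,\dots,t_r$ and a subset $I\subset\{1,\dots,r\}$, we write $t_I=\prod_{i\in I}t_i$.}

\section{Background material}

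\subsection{Matrix factorisations}
Let $P$ be a power series ring over $k$ and let $f\in P$. A \emph{factorisation} of $f$ is a $\BZ/2$-graded $P$-module $N$ with an odd $P$-linear endomorphism $D$ such that $D^2=f$. No finiteness or freeness is required. Factorisations form a $\BZ/2$-graded dg category $\Fact(P,f)$, whose morphisms are the $P$-linear maps, with differential $\phi\mapsto D\phi+\phi D$. The homotopy category $\HH^0\Fact(P,f)$ is triangulated, with $[1]$ the change of parity. A short exact sequence of factorisations that splits as a sequence of graded $P$-modules gives an exact triangle.

We have full dg subcategories
\[
\MF(P,f)\subset\oMF(P,f)\subset\Fact(P,f).
\]
The first consists of the factorisations that are free of finite rank, and the second of those that are homotopy equivalent to an object of the first. The first inclusion is a quasi-equivalence.

If $R=P/(f)$ is a hypersurface singularity, the $\BZ$-graded unfolding of $\MF(P,f)$ is quasi-equivalent to $\Dsg(R)$. See \cite{Eisenbud,Buchweitz}, and \cite[Section 2]{BRTV} for the dg statement in any characteristic. Since $k$ is perfect, $\Sing R$ is the zero locus of $f$ and its partial derivatives.

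\subsection{Two lemmas on homotopy categories}
We record two standard facts.

\begin{lemma}\label{lem:summand}
If $N$ is a direct summand, in $\HH^0\Fact(P,f)$, of an object $M$ of $\MF(P,f)$, then $N$ belongs to $\oMF(P,f)$.
\end{lemma}

\begin{proof}
The closed even endomorphisms of $M$ form a finite algebra over the complete local ring $P$. This algebra is semiperfect, so idempotents lift to it from any quotient ring. Hence the idempotent of $\HH^0\End(M)$ defined by $N$ lifts to a closed idempotent $e$. The factorisation $eM$ is free of finite rank. It splits the same idempotent as $N$ in the homotopy category, so it is homotopy equivalent to $N$.
\end{proof}

\begin{lemma}\label{lem:contractible}
If a factorisation $(N,D)$ has an odd endomorphism $h$ such that $[D,h]$ is invertible, then $N$ is contractible.
\end{lemma}

\begin{proof}
The operator $\phi=[D,h]$ commutes with $D$, because $D^2$ is a scalar. So $1=[D,h\phi^{-1}]$.
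\end{proof}

\subsection{Invariants of Kn\"orrer equivalence}
Let $R=P/(F)$ be a hypersurface singularity, and expand $F=F_2+F_3+\cdots$ into forms on the tangent space $V=(\fm/\fm^2)^\vee$. Let $K\subset V$ be the radical of the polar form
\[
b(v,v')=F_2(v+v')+F_2(v)+F_2(v').
\]
We call $\dim K$ the \emph{corank} of $R$. In characteristic $2$, the exterior algebra is the quotient of the symmetric algebra by the squares of linear forms. If $F_2|_K=0$, we define the \emph{trivector} of $R$ to be the image of $F_3|_K$ under
\[
\Sym^3K^\vee\longrightarrow\Lambda^3K^\vee .
\]

\begin{lemma}\label{lem:invariants}
The corank and the condition $F_2|_K=0$ are invariant under Kn\"orrer equivalence. When this condition holds, so is the trivector, up to a linear isomorphism of $K$.
\end{lemma}

\begin{proof}
Replacing $F$ by $F+vw$ changes neither $K$ nor the restrictions of $F_2$ and $F_3$ to $K$.

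An isomorphism of hypersurface singularities lifts to the ambient power series rings. It thus gives an identity $F'=e\cdot(F\circ\phi)$, where $e=e_0+e_1+\cdots$ is a unit and $\phi=L+Q+\cdots$ is a change of variables with linear part $L$ and quadratic part $Q$. Then
\[
F'_2(v)=e_0F_2(Lv),\qquad
F'_3(v)=e_0F_3(Lv)+e_0\,b(Lv,Q(v))+e_1(v)F_2(Lv).
\]
The first identity shows that $K'=L^{-1}K$, and that $F'_2|_{K'}=0$ if and only if $F_2|_K=0$. In that case the second gives $F'_3=e_0\,F_3\circ L$ on $K'$. The scalar $e_0$ is a cube, so it can be absorbed into $L$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:proofA}

We deduce Theorem \ref{thmA} from a general construction of equivalences, Theorem \ref{thm:twist}, whose proof occupies Section \ref{sec:twist}.

\begin{notation}\label{not:clifford}
Let $S=k\ps{x_1,\dots,x_m}$, with maximal ideal $\fn$, and let $P=S\ps{y_1,\dots,y_r}$. Fix $a_1,\dots,a_r,g\in S$ and set
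\begin{equation}\label{eq:potential}
f=\sum_{i=1}^r a_iy_i^2+g .
\end{equation}
The Clifford algebra of the quadratic form $\sum a_iy_i^2$ is the \emph{commutative} ring
\[
C=S[t_1,\dots,t_r]\big/(t_1^2+a_1,\dots,t_r^2+a_r),
\]
graded by $\BZ/2$ with each $t_i$ odd. It is free over $S$ with basis $\{t_I\}$. The square of any element of $C$ lies in $S$, since
\[
\Bigl(\sum_I c_It_I\Bigr)^2=\sum_I c_I^2a_I .
\]
The partial derivatives $\partial_i=\partial/\partial t_i$ kill the relations. So they define odd $S$-linear derivations of $C$, which commute with each other and satisfy $\partial_i^2=0$.
\end{notation}

\begin{theorem}\label{thm:twist}
Let $\delta\in C$ be an odd element such that $(\partial_i\delta)^2\in\fn$ for all $i$. Then there is a quasi-equivalence
\[
\MF(P,f)\simeq\MF(P,f+\delta^2).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $m=r=3$, $a_i=x_i$ and $\delta=t_1t_2t_3$. The elements $(\partial_i\delta)^2$ are $x_2x_3$, $x_1x_3$ and $x_1x_2$, and we have $\delta^2=x_1x_2x_3$. Theorem \ref{thm:twist} therefore gives
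\[
\MF(P,f_0+g)\simeq\MF(P,f_1+g)
\]
both for $g=0$ and for $g=x_1^4$.

In either case the two hypersurfaces have no quadratic term. The trivector of $f_0+g$ is $0$, whereas the trivector of $f_1+g$ is $x_1\wedge x_2\wedge x_3\neq 0$. By Lemma \ref{lem:invariants}, they are not Kn\"orrer equivalent.

It remains to find the singular loci. The Jacobian ideals of $f_0+g$ and $f_1+g$ are
\[
J_0=(y_1^2,\,y_2^2,\,y_3^2),\qquad J_1=(y_1^2+x_2x_3,\ y_2^2+x_1x_3,\ y_3^2+x_1x_2).
\]
Both rings $P/J_i$ are finite and free over $S$. Moreover $f_i=\sum_j x_j\,\partial f_i/\partial x_j$ belongs to $J_i$. So the singular locus of $f_i+g$ is cut out by $J_i+(g)$. It has dimension $3$ if $g=0$ and dimension $2$ if $g=x_1^4$. All four hypersurfaces are Cohen--Macaulay of dimension $5$, hence normal by Serre's criterion.
\end{proof}

\begin{remark}\label{rem:differences}
By Fedder's criterion \cite{Fedder}, a hypersurface $P/(f)$ in characteristic $2$ is $F$-pure exactly when $f$ does not belong to the ideal generated by the squares of the variables. So $R_1$ is $F$-pure and $R_0$ is not.

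The ring $P/\sqrt{J_0}=S$ is regular. On the other hand, $J_1$ is killed by the homomorphism $P\to k\ps{t_1,t_2,t_3}$ given by
\[
(x_1,x_2,x_3,y_1,y_2,y_3)\longmapsto(t_1^2,\,t_2^2,\,t_3^2,\,t_2t_3,\,t_1t_3,\,t_1t_2).
\]
Its kernel is a prime ideal contained in $\fm^2$. Thus $P/\sqrt{J_1}$ has dimension $3$ and embedding dimension $6$, and it is not regular.
\end{remark}

\section{The equivalence attached to an odd Clifford element}\label{sec:twist}

This section contains the proof of Theorem \ref{thm:twist}. We keep Notation \ref{not:clifford}, we fix $\delta$ as in the theorem, and we write
\[
b_i=(\partial_i\delta)^2\in\fn .
\]
The identity functor of $\MF(P,f)$ is represented by a Koszul factorisation supported on the diagonal (see \cite{Dyckerhoff}). We add $\delta$ to the differential of this kernel. The resulting functor changes the potential, and we show that it is inverted by the functor given by the same formula.

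\subsection{The functor \texorpdfstring{$\Phi_\delta$}{}}
Let $y'=(y'_1,\dots,y'_r)$ be new variables, and set
\[
P'=S\ps{y'}\subset T=S\ps{y,y'}.
\]
For $(N,D_N)$ in $\Fact(P,f)$, consider the graded $T$-module
\begin{equation}\label{eq:Phi}
\Phi_\delta(N)=N\ps{y'}\otimes_SC,\qquad D=D_N+\sum_{i=1}^r(y_i+y_i')t_i+\delta ,
\end{equation}
where the elements of $C$ act by multiplication. The summands of $D$ are odd and commute with each other. Since $2=0$, it follows that
\[
D^2=f+\sum_{i=1}^r a_i\bigl(y_i^2+y_i'^2\bigr)+\delta^2=\sum_{i=1}^r a_iy_i'^2+g+\delta^2 .
\]
We restrict scalars to $P'$, and identify $P'$ with $P$ by renaming $y'$ as $y$. Sending a morphism $\phi$ to $\phi\ps{y'}\otimes 1$, we obtain a dg functor
\[
\Phi_\delta\colon\Fact(P,f)\longrightarrow\Fact(P,f+\delta^2)
\]
commuting with $[1]$. The potential $f+\delta^2$ is again of the form \eqref{eq:potential}, with the same $a_i$. So the same formula defines a functor in the opposite direction, which we also denote by $\Phi_\delta$.

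\subsection{Finiteness}
If $M$ is free of finite rank over $P$, then $\Phi_\delta(M)$ is free of finite rank over $T$, but it is not finite over $P'$. We get around this as in the work of Dyckerhoff and Murfet \cite{DM}, by dividing by a regular sequence that acts trivially up to homotopy.

\begin{lemma}\label{lem:finite}
The functor $\Phi_\delta$ sends $\oMF(P,f)$ to $\oMF(P,f+\delta^2)$.
\end{lemma}

\begin{proof}
A dg functor preserves homotopy equivalences, so it is enough to treat $\Phi_\delta(M)$ for $M$ in $\MF(P,f)$. Since $\partial_i$ is a derivation of $C$, on $\Phi_\delta(M)$ we have
\[
[D,\partial_i]=e_i,\qquad\text{where } e_i=y_i+y_i'+\partial_i\delta .
\]
Multiplication by $e_i$ commutes with $D$. Hence
\begin{equation}\label{eq:homotopy}
[D,e_i\partial_i]=e_i^2=w_i,\qquad\text{where } w_i=y_i^2+y_i'^2+b_i\in T .
\end{equation}

For $0\leq j\leq r$, set $T_j=T/(w_1,\dots,w_j)$ and $N_j=\Phi_\delta(M)\otimes_TT_j$. For $j\geq 1$ we can write $T_{j-1}=B\ps{y_j}$, where
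\[
B=P'\ps{y_i: i\neq j}\big/(w_1,\dots,w_{j-1})
\]
is a complete local $P'$-algebra. As $b_j\in\fn$, the element $w_j$ is a distinguished polynomial in $y_j$ over $B$. By Weierstrass division it is a non-zero-divisor, and
\[
T_{j-1}=w_jT_{j-1}\oplus B\oplus By_j .
\]
Therefore the sequence of factorisations
\[
0\longrightarrow N_{j-1}\xrightarrow{\ w_j\ }N_{j-1}\longrightarrow N_j\longrightarrow 0
\]
is exact, and it splits as a sequence of graded $P'$-modules. It thus gives an exact triangle in the homotopy category over $P'$.

The homotopy in \eqref{eq:homotopy} is $T$-linear, so it descends to $N_{j-1}$. The first map of the triangle is therefore zero, and $N_{j-1}$ is a direct summand of $N_j$ in the homotopy category. By induction, $N_0=\Phi_\delta(M)$ is a direct summand of $N_r$. The ring $T_r$ is free over $P'$ with basis $\{y_I\}$, so $N_r$ is free of finite rank over $P'$. Now apply Lemma \ref{lem:summand}.
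\end{proof}

\subsection{The case \texorpdfstring{$\delta=0$}{}}
The next lemma is the familiar statement that the Koszul kernel acts as the identity, up to shift. We include a proof, since it is usually stated for isolated singularities.

For $M$ in $\MF(P,f)$, define
\[
\rho_M\colon\Phi_0(M)=M\ps{y'}\otimes_SC\longrightarrow M[r]
\]
by setting $y'=y$ and taking the coefficient of $t_1\cdots t_r$. This map is even and natural in $M$. It is $P'$-linear when $y'$ acts on $M$ as $y$. It is closed, because it kills all multiples of $y_i+y_i'$.

\begin{lemma}\label{lem:identity}
The map $\rho_M$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The map $\rho_M$ is a surjection onto a free $P'$-module. So it is enough to show that $\ker\rho_M$ is contractible over $P'$.

Set $z_i=y_i+y_i'$, so that $T=P'\ps z$. Grade the $S$-module $C$ by giving $t_I$ the degree $|I|$, and call this the $t$-degree. Let $\lambda_i$ be the $S$-linear operator sending $t_I$ to $t_{I\cup\{i\}}$ if $i\notin I$, and to $0$ otherwise. Multiplication by $t_i$ is $\lambda_i+a_i\partial_i$. Hence
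\[
D=d+\epsilon,\qquad d=\sum_i z_i\lambda_i,\qquad \epsilon=D_M+\sum_i z_ia_i\partial_i ,
\]
where $d$ raises the $t$-degree by one and $\epsilon$ does not raise it.

After choosing a homogeneous basis of $M$, the complex $(\Phi_0(M),d)$ becomes a direct sum of copies of the Koszul complex of $z_1,\dots,z_r$ over $P'\ps z$, and $\rho_M$ becomes its augmentation. Over $k[z]$, the kernel of the augmentation of the Koszul complex has a homogeneous $k$-linear contracting homotopy. Extend it $P'$-linearly and $z$-adically. We obtain an odd $P'$-linear operator $h$ on $\ker\rho_M$ which lowers the $t$-degree by one and satisfies $[d,h]=1$. Then
\[
[D,h]=1+[\epsilon,h].
\]
The operator $[\epsilon,h]$ strictly lowers the $t$-degree, so it is nilpotent. Lemma \ref{lem:contractible} shows that $\ker\rho_M$ is contractible.
\end{proof}

\subsection{The functor \texorpdfstring{$\Phi_\delta$}{} is an equivalence}
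When $\Phi_\delta$ is applied twice, the two copies of $\delta$ can be absorbed into the middle variables.

\begin{lemma}\label{lem:square}
For $M$ in $\MF(P,f)$, there is an isomorphism of factorisations
\[
\Phi_0\Phi_0(M)\cong\Phi_\delta\Phi_\delta(M),
\]
natural in $M$.
\end{lemma}

\begin{proof}
Write $t_i$ and $t_i'$ for the generators of the two factors of $C\otimes_SC$, and $y''$ for the variables introduced by the second functor. Consider the commutative graded ring
\[
A=S\ps{y,y''}\otimes_SC\otimes_SC .
\]
Both factorisations have underlying module $M\otimes_PA\ps{y'}$, regarded over $S\ps{y''}$. Set $\theta_i=t_i+t_i'$, and note that $\theta_i^2=0$. By \eqref{eq:Phi}, the differentials of $\Phi_0\Phi_0(M)$ and $\Phi_\delta\Phi_\delta(M)$ are
\begin{align*}
D_0&=D_M+\sum_i\bigl(y_it_i+y_i''t_i'\bigr)+\sum_i y_i'\theta_i,\\
D_\delta&=D_0+\delta(t)+\delta(t').
\end{align*}
The element $\delta$ is an $S$-linear combination of the square-free monomials $t_I$. Expanding $\delta(t)=\delta(t'+\theta)$, we find
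\[
\delta(t)+\delta(t')=\sum_{I\neq\emptyset}\theta_I\,(\partial_I\delta)(t')=\sum_i\eta_i\theta_i,
\qquad\text{where }
\eta_i=\sum_{\min I=i}\theta_{I\setminus\{i\}}\,(\partial_I\delta)(t').
\]
Each $\eta_i\in A$ is even, because $\delta$ is odd. Since squaring is additive and $\theta_j^2=0$, we have
\[
\eta_i^2=(\partial_i\delta)^2=b_i\in\fn .
\]
The ring $A$ is finite over the complete local ring $S\ps{y,y''}$, so it is complete, and $\eta_i$ is topologically nilpotent in it. Hence
\[
\sigma(y_i')=y_i'+\eta_i
\]
defines a continuous $A$-algebra endomorphism $\sigma$ of $A\ps{y'}$. It preserves parity, and $\sigma^2=1$.

The automorphism $1\otimes\sigma$ of $M\otimes_PA\ps{y'}$ is $S\ps{y''}$-linear and natural in $M$. It commutes with $D_M$ and with multiplication by elements of $A$, and it conjugates $\sum y_i'\theta_i$ into $\sum(y_i'+\eta_i)\theta_i$. Thus it conjugates $D_0$ into $D_\delta$.
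\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
By Lemma \ref{lem:finite}, we have dg functors
\[
\oMF(P,f)\xrightarrow{\ \Phi_\delta\ }\oMF(P,f+\delta^2)\xrightarrow{\ \Phi_\delta\ }\oMF(P,f).
\]
For $M$ in $\MF(P,f)$, Lemmas \ref{lem:square} and \ref{lem:identity} give natural homotopy equivalences
\[
\Phi_\delta\Phi_\delta(M)\cong\Phi_0\Phi_0(M)\xrightarrow{\ \Phi_0(\rho_M)\ }\Phi_0(M[r])\xrightarrow{\ \rho_{M[r]}\ }M[2r]=M .
\]
So the composition is isomorphic to the identity on the homotopy category. The same argument with $f+\delta^2$ in place of $f$ applies to the composition in the other order. Hence $\HH^0(\Phi_\delta)$ is an equivalence. As $\Phi_\delta$ commutes with $[1]$, it also induces isomorphisms on the odd cohomology of the morphism complexes. It is therefore a quasi-equivalence.
\end{proof}

\subsection{Some remarks on the construction}\label{subsec:remarks}
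If $\delta=\sum c_it_i$ is linear, then $f+\delta^2$ is obtained from $f$ by the translation $y_i\mapsto y_i+c_i$. New equivalences thus require a term of degree at least $3$ in $\delta$, so that $r\geq 3$. Since $\partial f/\partial y_i=0$ for all $i$, the singular locus of a hypersurface singularity of the form \eqref{eq:potential} is cut out by $m+1$ equations in $m+r$ variables, and has dimension at least $r-1$. The value $2$ in Theorem \ref{thmA} is therefore the smallest that Theorem \ref{thm:twist} can reach.

For $D^2$ in \eqref{eq:Phi} to be a scalar, we used that $\delta$ supercommutes with the generators of the Clifford algebra. In any characteristic, an odd element with this property supercommutes with itself, that is, $2\delta^2=0$. So this method cannot change the potential when $2$ is invertible.

\section{The case of cubic cones}

In this section we prove Theorem \ref{thmB}. We use Notation \ref{not:clifford} with $m=r$, $a_i=x_i$ and $f=f_\tau$. Since $k$ is perfect, we can form the odd element
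\begin{equation}\label{eq:deltatau}
\delta=\sum_{i<j<l}\sqrt{\tau_{ijl}+\tau'_{ijl}}\;\,t_it_jt_l\in C .
\end{equation}
It satisfies $(\partial_i\delta)^2\in\fn$ and $f_\tau+\delta^2=f_{\tau'}$. Part (1) now follows from Theorem \ref{thm:twist}.

\subsection{The graded equivalence}
Give the variables $x_i$ and $y_i$ weight $2$. A \emph{graded factorisation} of $f_\tau$ is a $\BZ$-graded $k[x,y]$-module with an endomorphism $D$ of weight $3$ such that $D^2=f_\tau$. Morphisms of cohomological degree $n$ are the linear maps of weight $3n$. Separating even from odd weights identifies the objects that are free of finite rank with the usual graded matrix factorisations of $f_\tau$. The functor $(1)$ is then the shift of weights by $2$.

Orlov \cite[Theorem 3.11]{Orlov09} proved that for a hypersurface of degree $d<n$ in $\BP^{n-1}$, possibly singular, the homotopy category of graded matrix factorisations is the semiorthogonal complement of $n-d$ consecutive line bundles in the bounded derived category. This is the category $\Ku(X_\tau)$ of the introduction.

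\begin{proof}[Proof of Theorem \ref{thmB}\,(2)]
We run Section \ref{sec:twist} for the element \eqref{eq:deltatau}, with polynomials in place of power series. Give $t_i,t_i'$ weight $1$ and $y_i',y_i''$ weight $2$. The relations $t_i^2=x_i$ are homogeneous, and the differential \eqref{eq:Phi} has weight $3$. So $\Phi_\delta(N)=N[y']\otimes_{k[x]}k[t]$ defines a dg functor on graded factorisations, commuting with all shifts of weights.

Lemma \ref{lem:summand} holds because the weight $0$ endomorphisms of a graded free module of finite rank form a finite-dimensional algebra. In Lemma \ref{lem:finite}, the elements $e_i$ and $w_i$ are homogeneous of weights $2$ and $4$, and division by the monic polynomial $w_j$ replaces Weierstrass division. In Lemma \ref{lem:identity}, the maps $\rho_M$ and $h$ are homogeneous of weights $-r$ and $-3$. In Lemma \ref{lem:square}, each $\eta_i$ has weight $2$, so $\sigma$ is a graded automorphism of $A[y']$.

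It follows that both compositions $\Phi_\delta\Phi_\delta$ are isomorphic, on the homotopy categories, to a shift of weights by $2r$. This shift is an equivalence, and hence so is $\Phi_\delta$.
\end{proof}

\subsection{The classification of the cones}

\begin{proof}[Proof of Theorem \ref{thmB}\,(3)]
The derivative $\partial f_\tau/\partial x_i$ is the sum of $y_i^2$ and a quadratic form in $x$. So $\Sing R_\tau$ is finite over $S$, and has dimension at most $r$. Its codimension in $R_\tau$ is at least $r-1\geq 2$, and $R_\tau$ is normal.

If $X_\tau$ and $X_{\tau'}$ are projectively equivalent, then $R_\tau\cong R_{\tau'}$, so these rings are Kn\"orrer equivalent.

Suppose that $R_\tau$ and $R_{\tau'}$ are Kn\"orrer equivalent. Let $Y$ be the span of $y_1,\dots,y_r$. The trivector of $R_\tau$ is $\tau$, viewed in $\Lambda^3(U\oplus Y)$. By Lemma \ref{lem:invariants}, some $L\in\GL(U\oplus Y)$ sends $\tau$ to $\tau'$. Let $U_\tau\subset U$ be the smallest subspace of $U\oplus Y$ such that $\tau\in\Lambda^3U_\tau$. Then $L$ restricts to an isomorphism $U_\tau\to U_{\tau'}$. Any extension of this restriction to an element of $\GL(U)$ sends $\tau$ to $\tau'$.

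Suppose finally that the substitution $x_j\mapsto\sum_iL_{ij}x_i$ sends $\tau$ to $\tau'$, with $(L_{ij})$ invertible. It transforms $\sum x_jy_j^2$ into $\sum x_i\ell_i(y)^2$, where the linear forms $\ell_i(y)=\sum_j\sqrt{L_{ij}}\,y_j$ are independent. The kernel of $\Sym^3U\to\Lambda^3U$ consists of the cubics $\sum x_i\mu_i(x)^2$ with $\mu_i$ linear. So the substitution transforms $f_\tau$ into
\[
\sum_i x_i\bigl(\ell_i(y)+\mu_i(x)\bigr)^2+\sum_{i<j<l}\tau'_{ijl}\,x_ix_jx_l
\]
for suitable $\mu_i$. This is $f_{\tau'}$ in the coordinates $x_i$ and $\ell_i(y)+\mu_i(x)$. Thus $X_\tau$ and $X_{\tau'}$ are projectively equivalent.
\end{proof}

\section{The special case of the Whitney umbrella}

The hypersurfaces in Theorem \ref{thmC} have different numbers of variables, so we compare them through a generator rather than a kernel. The link between quadrics and Clifford algebras used here goes back to Buchweitz, Eisenbud and Herzog \cite{BEH}; see also \cite{Dyckerhoff}, and \cite{Kuznetsov} for families of quadrics.

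We need the following theorem of Takahashi \cite{Takahashi}. For a local hypersurface ring $R$, taking supports gives a bijection between the thick subcategories of $\HH^0\Dsg(R)$ and the specialisation-closed subsets of $\Sing R$. The support of an object is the non-free locus of the corresponding maximal Cohen--Macaulay module, or equivalently the support of its endomorphism ring in $\HH^0\Dsg(R)$.

We write $\Perf(C)$ for the dg category of perfect modules over $C$, regarded as a $\BZ/2$-graded dg algebra with zero differential.

\begin{prop}\label{prop:clifford}
In Notation \ref{not:clifford}, suppose that $g=0$, that $f\neq 0$, and that $y_1,\dots,y_r$ vanish on $\Sing P/(f)$. Then there is a quasi-equivalence
\[
\MF(P,f)\simeq\Perf(C).
\]
\end{prop}

\begin{proof}
Consider the matrix factorisation $G=P\otimes_SC$ with $D=\sum y_it_i$. The algebra $\End_S(C)$ is generated by the operators $\lambda_i$ and $\partial_i$ from the proof of Lemma \ref{lem:identity}, hence by the $t_i$ and the $\partial_i$. Since $[\partial_i,t_j]$ is $1$ for $i=j$ and $0$ otherwise, the $4^r$ operators $t_I\partial_J$ span $\End_S(C)$. They therefore form a basis. For $c\in P\otimes_SC$ we have
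\[
[D,c\,\partial_J]=\sum_{j\in J}y_j\,c\,\partial_{J\setminus\{j\}} .
\]
So $\End_P(G)$ is the Koszul complex of $y_1,\dots,y_r$ over $C\ps y$. It follows that the action by multiplication, $C\to\End_P(G)$, is a quasi-isomorphism of dg algebras.

In particular $\HH^0\End_P(G)$ is the even part of $C$, a non-zero free module over $S=P/(y)$. Thus the support of $G$ is the zero locus of $y_1,\dots,y_r$, which contains the singular locus. By Takahashi's theorem, $G$ generates $\HH^0\MF(P,f)$ as a thick subcategory. This category is idempotent complete, by the proof of Lemma \ref{lem:summand}. Derived Morita theory \cite{Keller} now gives $\MF(P,f)\simeq\Perf(\End_P(G))\simeq\Perf(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The equation of $W_{m,j}$ has the form \eqref{eq:potential} with $g=0$, in the variables $z,y_1,\dots,y_j$, with coefficients $1,x_1,\dots,x_j$. Its derivative with respect to $x_i$ is $y_i^2$ for $i\leq j$. So the $y_i$ vanish on the singular locus, and then so does $z$. By Proposition \ref{prop:clifford}, the matrix factorisations of $W_{m,j}$ form the category $\Perf(C_j)$, where
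\[
C_j=k\ps{x_1,\dots,x_m}[t_0,\dots,t_j]\big/\bigl(t_0^2+1,\ t_1^2+x_1,\ \dots,\ t_j^2+x_j\bigr).
\]
For $1\leq i\leq j$, the element $s_i=t_0t_i$ is even, and satisfies $s_i^2=x_i$ and $t_i=t_0s_i$. Hence
\[
C_j\cong k\ps{s_1,\dots,s_j,x_{j+1},\dots,x_m}[t_0]\big/(t_0^2+1),
\]
with $t_0$ odd and all the other variables even. As a $\BZ/2$-graded $k$-algebra, this does not depend on $j$. So the categories are all quasi-equivalent.

The polar form of $z^2$ is zero, so $W_{m,j}$ has corank $m+j+1$. By Lemma \ref{lem:invariants}, different values of $j$ give hypersurfaces that are not Kn\"orrer equivalent. The last assertion of the theorem is the case $m=1$.
\end{proof}

\begin{remark}
Proposition \ref{prop:clifford} also applies to the cubic \eqref{eq:ftau} with $\tau=0$. The category shared by all the hypersurfaces $R_\tau$ of Theorem \ref{thmB} is therefore $\Perf(k\ps{t_1,\dots,t_r})$, where the $t_i$ are commuting odd variables.
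\end{remark}

\begin{thebibliography}{99}

\bibitem{BRTV} A.~Blanc, M.~Robalo, B.~To\"en and G.~Vezzosi, \emph{Motivic realizations of singularity categories and vanishing cycles}, J. \'Ec. polytech. Math. \textbf{5} (2018), 651--747.

\bibitem{Buchweitz} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{BEH} R.-O.~Buchweitz, D.~Eisenbud and J.~Herzog, \emph{Cohen--Macaulay modules on quadrics}, Lecture Notes in Math. 1273, Springer, 1987, 58--116.

\bibitem{Dyckerhoff} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011), 223--274.

\bibitem{DM} T.~Dyckerhoff and D.~Murfet, \emph{Pushing forward matrix factorizations}, Duke Math. J. \textbf{162} (2013), 1249--1311.

\bibitem{Efimov} A.~I.~Efimov, \emph{Homological mirror symmetry for curves of higher genus}, Adv. Math. \textbf{230} (2012), 493--530.

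\bibitem{Eisenbud} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{Fedder} R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem{GaffneyHauser} T.~Gaffney and H.~Hauser, \emph{Characterizing singularities of varieties and of mappings}, Invent. Math. \textbf{81} (1985), 427--447.

\bibitem{HuaKeller} Z.~Hua and B.~Keller, \emph{Cluster categories and rational curves}, Geom. Topol. \textbf{28} (2024), 2569--2634.

\bibitem{HR} D.~Huybrechts and J.~V.~Rennemo, \emph{Hochschild cohomology versus the Jacobian ring and the Torelli theorem for cubic fourfolds}, Algebr. Geom. \textbf{6} (2019), 76--99.

\bibitem{Kalck} M.~Kalck, \emph{Classifying dg-categories of matrix factorizations}, arXiv:2108.03292.

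\bibitem{Keller} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem{Knorrer} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987), 153--164.

\bibitem{Kuznetsov} A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. \textbf{218} (2008), 1340--1369.

\bibitem{MatherYau} J.~N.~Mather and S.~S.-T.~Yau, \emph{Classification of isolated hypersurface singularities by their moduli algebras}, Invent. Math. \textbf{69} (1982), 243--251.

\bibitem{Matsui} H.~Matsui, \emph{Singular equivalences of commutative noetherian rings and reconstruction of singular loci}, J. Algebra \textbf{522} (2019), 170--194.

\bibitem{Orlov04} D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Tr. Mat. Inst. Steklova \textbf{246} (2004), 240--262.

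\bibitem{Orlov09} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. 270, Birkh\"auser, 2009, 503--531.

\bibitem{Smith} J.~Smith, \emph{Superfiltered $A_\infty$-deformations of the exterior algebra, and local mirror symmetry}, arXiv:1910.01096.

\bibitem{Solberg} \O.~Solberg, \emph{Hypersurface singularities of finite Cohen--Macaulay type}, Proc. London Math. Soc. (3) \textbf{58} (1989), 258--280.

\bibitem{Takahashi} R.~Takahashi, \emph{Classifying thick subcategories of the stable category of Cohen--Macaulay modules}, Adv. Math. \textbf{225} (2010), 2076--2116.

\bibitem{Takashima} Y.~Takashima, \emph{Singularity categories of simple singularities in positive characteristic}, arXiv:2608.27738.

\end{thebibliography}

\end{document}
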